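\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\1}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\G}{{\overline G}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Pt}{{\overline P_{\mathrm{tube}}}}
\newcommand{\Pa}{{\overline P_{\mathrm{arc}}}}
\newcommand{\Ps}{{\overline P_{*}}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A sharp Naiman inequality for chi-square processes and confidence bands for contrasts between regression curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The level of a simultaneous confidence band for all contrasts between $k$ regression curves is governed by the maximum of a chi-square process on a spherical curve. The tube formula of Lu and Kuriki, which is also Davies' upcrossing bound, bounds the tail of this maximum in terms of the length of the curve. We prove a strictly smaller bound, valid for every rectifiable curve, every $k\ge3$ and every threshold. It is an equality exactly for shortest great circle arcs, and its constant is best possible. We deduce that, at every confidence level of at least one half, a great circle arc is the least favorable curve of its length if and only if the length does not exceed an explicit critical value, which is less than $\pi/2$. We also give a product bound that covers unbalanced designs. It determines the worst-case probability up to an exponentially small relative error, uniformly over all lengths.
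\end{abstract}

\section{Introduction}

We consider $k\ge3$ regression curves $\beta_i^\top f(x)$, $i=1,\ldots,k$, on an interval $\mathcal X$. Here $f:\mathcal X\to\R^p\setminus\{0\}$ is a known continuous basis function, and independent estimators $\widehat\beta_i\sim\N_p(\beta_i,\Sigma_i)$ are available, with $\Sigma_i$ known and positive definite. The design is called balanced if $\Sigma_i=\Sigma/n_i$, as happens when the groups share their design points. The hyperbolic band with critical value $b>0$ asserts that
\begin{equation}\label{band}
 \sum_{i=1}^k c_i\beta_i^\top f(x)\in\sum_{i=1}^k c_i\widehat\beta_i^\top f(x)\pm b\Bigl(\sum_{i=1}^k c_i^2f(x)^\top\Sigma_if(x)\Bigr)^{1/2}
\end{equation}
for all $x\in\mathcal X$ and all $c$ with $\sum_ic_i=0$. In the balanced case, the probability that (\ref{band}) fails depends on the model only through the spherical curve
\begin{equation}\label{curve}
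 \Gamma:\quad x\mapsto\psi(x)=\Sigma^{1/2}f(x)/\|\Sigma^{1/2}f(x)\|\in\S^{p-1}.
\end{equation}
We denote this probability by $P(\Gamma)$, and ask how large it can be when $\Gamma$ has length $L$.

For a one-sided band around a single regression curve, the classical answer is Naiman's inequality \cite{Naiman}; see also \cite{Hotelling,JS}. It states that, for $\xi\sim\N_p(0,I)$,
\[
 \Pr\Bigl(\max_x\xi^\top\psi(x)>b\Bigr)\le\Pr(\N(0,1)>b)+\frac{L}{2\pi}e^{-b^2/2}.
\]
Equality holds for great circle arcs of length at most $\pi$. Thus the inequality is also an extremal theorem: such an arc is the least favorable curve of its length.

For contrasts between several straight lines, bands were constructed by Spurrier \cite{Spurrier}, Lu and Chen \cite{LC} and Jamshidian et al.\ \cite{JLB}. Lu and Kuriki \cite{LK} treated general basis functions in balanced designs. They obtained the tube formula
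\begin{equation}\label{tube}
 \Pt(L)=u+\lambda L,\qquad u=\G_{k-1}(b^2),\quad
 \lambda=\frac{b^{k-2}e^{-b^2/2}}{2^{(k-2)/2}\sqrt\pi\,\Gamma(\frac{k-1}2)},
\end{equation}
where $\G_j=1-G_j$ and $G_j$ is the distribution function of $\chi^2_j$. For an embedded arc without antipodal points, they proved that (\ref{tube}) is an upper bound for $P(\Gamma)$ with an exponentially small relative error. The same bound follows from Davies' count of upcrossings \cite{Davies}, which also applies to unbalanced designs. Davies' bound remains the standard one; see \cite{AvD,GRL}. Refinements for scalar processes, such as \cite{ACC,DP}, use more information about the process than its length.

In contrast to Naiman's inequality, (\ref{tube}) is attained by no curve of positive length. In this paper we prove a version that is attained. If the endpoints of $\Gamma$ are at spherical distance $\delta$, then
\begin{equation}\label{intro}
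 P(\Gamma)\le\Pa(\delta)+\kappa\lambda(L-\delta),\qquad\kappa=\max\{G_{k-2}(b^2),\tfrac12\}<1,
\end{equation}
where $\Pa(\delta)$ is the exact probability for a great circle arc of length $\delta$. The constant $\kappa$ is best possible for every $k$ and $b$. This decides whether the extremal form of Naiman's inequality extends to chi-square processes: whenever $b^2$ is at least the median of $\chi^2_{k-2}$, it does so precisely up to an explicit length $L^*<\pi/2$. For arbitrary lengths and designs, we show that the worst-case probability is
\[
 1-\exp\bigl\{-(u+\lambda L)(1+O(e^{-cb^2}))\bigr\}
\]
for some $c>0$, uniformly in $L$, and we give an explicit conservative bound of this form.

Two of our tools are known. Counting upcrossings only on paths that start below the threshold is a standard refinement of Rice's method \cite{ACC,AW}. The product bound follows \v Sid\'ak's idea \cite{Sidak}, with Royen's Gaussian correlation inequality \cite{Royen,LM} in place of \v Sid\'ak's inequality. The main new step is to bound the refined upcrossing rate by a constant plus an exact derivative, so that its integral depends on the curve only through $L$ and $\delta$.

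Section \ref{sec:pivot} defines the pivotal processes, and Section \ref{sec:prelim} collects the facts that we use. Section \ref{sec:main} contains the results, the proof of (\ref{intro}) and a numerical example. The remaining proofs are in the Appendix.

\section{Chi-square processes as pivotal quantities}\label{sec:pivot}

Stack the vectors $\Sigma_i^{-1/2}(\widehat\beta_i-\beta_i)$ into $\xi\sim\N_{pk}(0,I)$. Let $\Pi(x)$ be the orthogonal projection onto the $(k-1)$-dimensional space
\[
 \Bigl\{\bigl(c_1\Sigma_1^{1/2}f(x),\ldots,c_k\Sigma_k^{1/2}f(x)\bigr)\Bigm|\textstyle\sum_ic_i=0\Bigr\}.
\]
The maximum over $c$ of the standardized error in (\ref{band}) is $\|\Pi(x)\xi\|$. Hence (\ref{band}) fails if and only if the chi-square process $Y(x)=\|\Pi(x)\xi\|^2$ exceeds $b^2$ somewhere. When we discuss general designs, we assume that $\mathcal X$ is compact and $f$ is Lipschitz, and we define the length by
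\begin{equation}\label{length}
 L=\int_{\mathcal X}\E\|\Pi'(x)h\|\,\dd x,
\end{equation}
where $h$ is uniform on the unit sphere of the range of $\Pi(x)$.

In the balanced case the range of $\Pi(x)$ is the tensor product of a fixed space with $\psi(x)$. We may then take $\Pi=I_{k-1}\otimes\psi\psi^\top$, so that (\ref{length}) is the length of $\Gamma$, and
\begin{equation}\label{Y}
 Y=\|\Xi\psi\|^2,\qquad P(\Gamma)=\Pr(\max Y>b^2).
\end{equation}
Here $\Xi=(\xi_1,\ldots,\xi_p)$ is a $(k-1)\times p$ matrix of independent $\N(0,1)$ variables.

From now on, a \emph{curve} is any rectifiable path $\psi:[0,L]\to\S^{p-1}$, parametrized by arc length, in any dimension $p$. It may be closed, have corners or retrace itself. A path (\ref{curve}) of finite length on a noncompact interval is included by adding its limit points. The worst-case probability is
\[
 S(L)=\sup\{P(\Gamma)\mid\Gamma\text{ has length at most }L\}.
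\]
The dependence on $k$ and $b$ is suppressed in the notation.

\section{Preliminaries on tubes and upcrossings}\label{sec:prelim}

We first state the result to be improved, in the case in which we shall also use it.

\begin{proposition}[Theorems 4.1 and 4.2 of \cite{LK}]\label{prop:LK}
Let $\psi$ be a smooth embedding of a compact interval whose image contains no antipodal pair. Then, as $b\to\infty$,
\[
 0\le\Pt(L)-P(\Gamma)=O\bigl(b^{p(k-1)-2}e^{-(1+\tan^2\theta_{\rm c})b^2/2}\bigr),
\]
where $\theta_{\rm c}>0$ is the critical radius of $\{h\otimes\psi(t)\mid h\in\S^{k-2},\,0\le t\le L\}$.
\end{proposition}

Next is a form of Rice's formula. Since we need it without smoothness, a proof is given in the Appendix. We write $y_+=\max\{y,0\}$.

\begin{proposition}\label{prop:rice}
Let $\Pi(t)$, $0\le t\le T$, be a Lipschitz family of orthogonal projections of rank $k-1$ in $\R^n$. Let $\xi\sim\N_n(0,I)$ and $Y(t)=\|\Pi(t)\xi\|^2$. Almost surely, $Y(t)=b^2$ has finitely many solutions, all in $(0,T)$ and with $Y'(t)\ne0$. The number $U$ of solutions with $Y'(t)>0$ satisfies, for every Borel set $A\subset\R^n$,
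\begin{equation}\label{rice}
 \E[U\1_A(\xi)]=\sqrt{2\pi}\,\lambda\int_0^T\E\bigl[(\eta^\top\Pi'(t)h)_+\1_A(bh+\eta)\bigr]\,\dd t.
\end{equation}
Here $h$ is uniform on the unit sphere of the range of $\Pi(t)$, and $\eta$ is an independent standard normal vector in its kernel.
\end{proposition}

The number of components of $\{t\mid Y(t)>b^2\}$ is $N=\1(Y(0)>b^2)+U$. Taking $A=\R^n$ gives $\E[N]=u+\lambda L$, and therefore
\begin{equation}\label{davies}
 \Pr(\max Y>b^2)=u+\lambda L-\E[(N-1)_+]\le\Pt(L).
\end{equation}
This is Davies' bound.

\begin{proposition}[Royen \cite{Royen}; see \cite{LM}]\label{prop:gci}
If $\xi$ is a centered Gaussian vector and $K_1,K_2$ are closed convex sets symmetric about the origin, then $\Pr(\xi\in K_1\cap K_2)\ge\Pr(\xi\in K_1)\Pr(\xi\in K_2)$.
\end{proposition}

Finally, we need an elementary property of the chi-square distribution.

\begin{lemma}\label{lem:sym}
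For $j\ge1$, $x>0$ and $v\ge0$,
\[
 G_j(x+v)+G_j(x-v)\le2\max\{G_j(x),\tfrac12\}.
\]
\end{lemma}
\begin{proof}
If $x$ is below the median, replacing it by the median does not decrease the left side and does not change the right side. So assume $G_j(x)\ge1/2$. The function $D(v)=2G_j(x)-G_j(x+v)-G_j(x-v)$ satisfies $D(0)=0$ and $D(\infty)\ge0$. Its derivative is negative for $v>x$, and for $0<v<x$ it has the sign of
\[
 v-\Bigl(\frac j2-1\Bigr)\log\frac{x+v}{x-v}.
\]
This expression is positive if $j\le2$. If $j\ge3$, it is concave and vanishes at $v=0$. In either case $D$ increases on an initial interval, possibly empty, and decreases afterwards. Hence $D\ge0$.
\end{proof}

\section{Main results}\label{sec:main}

For $0<r<\pi$, define
\begin{equation}\label{g}
 q_r(w)=G_{k-2}(b^2+2bw\cot r-w^2),\qquad g(r)=\int_0^\infty we^{-w^2/2}q_r(w)\,\dd w.
\end{equation}
The function $g$ is continuous and strictly decreasing, with limits $1$ at $0$ and $0$ at $\pi$. Put
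\[
 \Pa(\delta)=u+\lambda\int_0^\delta g(r)\,\dd r\quad(0\le\delta\le\pi),\qquad
 \kappa=\max\{G_{k-2}(b^2),\tfrac12\}.
\]

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $b>0$. Every curve $\Gamma$ of length $L$ whose endpoints are at spherical distance $\delta$ satisfies
\begin{equation}\label{main}
 P(\Gamma)\le\Pa(\delta)+\kappa\lambda(L-\delta).
\end{equation}
Equality holds if and only if $L=\delta$, that is, if and only if $\Gamma$ is a great circle arc of length at most $\pi$.
\end{theorem}

\begin{proof}
Let $K$ be the event $Y(0)\le b^2$. Then
\begin{equation}\label{split}
 P(\Gamma)=u+\E[U\1_K]-\E[(U-1)_+\1_K].
\end{equation}
We compute the middle term by Proposition \ref{prop:rice}.

Let $r(t)=\cos^{-1}(\psi(0)^\top\psi(t))$. This function is $1$-Lipschitz, with $r(0)=0$ and $r(L)=\delta$. Since $\|\psi'\|=1$ almost everywhere, while $\psi'=0$ almost everywhere on a level set of $\psi$, we have $0<r(t)<\pi$ for almost every $t$. Fix such a $t$ at which $\psi'(t)$ is a unit vector, and write
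\[
 \psi(0)=\cos r\,\psi(t)-\sin r\,e,\qquad\|e\|=1,\quad e^\top\psi(t)=0.
\]
Differentiating $\cos r(t)=\psi(0)^\top\psi(t)$ gives $r'(t)=e^\top\psi'(t)$.

The expectation on the right of (\ref{rice}) is taken under the condition $\Xi\psi(t)=bh$, where $h\in\S^{k-2}$. Under this condition,
\[
 V=h^\top\Xi\psi'(t)\quad\text{and}\quad W=h^\top\Xi e
\]
are jointly standard normal with correlation $r'(t)$, and $V$ is the variable $\eta^\top\Pi'(t)h$ of (\ref{rice}). The variable $\|\Xi e\|^2-W^2$ has the $\chi^2_{k-2}$ distribution and is independent of $(V,W)$. As $\Xi\psi(0)=b\cos r\,h-\sin r\,\Xi e$, the event $K$ reads
\[
 \|\Xi e\|^2\le b^2+2bW\cot r.
\]
Its probability given $(V,W)$ is $q_r(W)$. Therefore
\begin{equation}\label{F}
 \E[U\1_K]=\lambda\int_0^LF(r(t),r'(t))\,\dd t,\qquad F(r,\rho)=\sqrt{2\pi}\,\E[V_+q_r(W)],
\end{equation}
where $(V,W)$ has correlation $\rho$ in the definition of $F$. Note that $F(r,1)=g(r)$.

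Write $q_r=\kappa-d_r+o_r$, with $d_r$ even and $o_r$ odd. By the monotonicity of $G_{k-2}$ and Lemma \ref{lem:sym},
\[
 q_r(w)+q_r(-w)\le G_{k-2}(b^2+2bw\cot r)+G_{k-2}(b^2-2bw\cot r)\le2\kappa.
\]
Hence $0\le d_r\le\kappa$. Moreover $d_r(w)=\kappa$ for large $|w|$. Using $V_+=(|V|+V)/2$, the symmetry $(V,W)\mapsto(-V,-W)$ and $\E[V\mid W]=\rho W$, we obtain
\[
 F(r,\rho)=\kappa-\sqrt{\pi/2}\,\E[|V|d_r(W)]+\rho\sqrt{\pi/2}\,\E[Wo_r(W)].
\]
Subtracting $\rho$ times the same identity at correlation $1$ yields
\begin{equation}\label{calib}
 F(r,\rho)=\kappa+\rho\{g(r)-\kappa\}-J(r,\rho),
\end{equation}
where
\[
 J(r,\rho)=\sqrt{\pi/2}\,\E\bigl[(|V|-\rho|W|)\,d_r(W)\bigr].
\]
Jensen's inequality gives $\E[|V|\mid W]\ge|\rho W|$, strictly when $|\rho|<1$. Thus $J\ge0$, and $J(r,\rho)=0$ only for $\rho=1$.

With $\rho=r'(t)$, the second term of (\ref{calib}) is an exact derivative in $t$, and its integral is $\int_0^\delta(g-\kappa)\,\dd r$. Substitution into (\ref{split}) gives the identity
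\begin{equation}\label{identity}
 P(\Gamma)=\Pa(\delta)+\kappa\lambda(L-\delta)-\lambda\int_0^LJ(r,r')\,\dd t-\E[(U-1)_+\1_K].
\end{equation}
This proves (\ref{main}). Equality forces $r'=1$ almost everywhere, and so $L=\delta$. Conversely, on a great circle arc of length at most $\pi$ we have $r'=1$, and $Y(t)-b^2$ is a linear combination of $1$, $\cos2t$ and $\sin2t$. Almost surely it has at most two zeros in $(0,\pi)$. The event $K\cap\{U\ge2\}$ requires three, so both remainders in (\ref{identity}) vanish.
\end{proof}

\begin{remark}
Since $g<1$ and $\kappa<1$, the bound (\ref{main}) is strictly smaller than $\Pt(L)$ whenever $L>0$. It lies between $P(\Gamma)$ and $\Pt(L)$, so it also obeys the error estimate of Proposition \ref{prop:LK} under the assumptions made there. For a closed curve it reads $P(\Gamma)\le u+\kappa\lambda L$.
\end{remark}

\begin{theorem}\label{thm:best}
For every $k\ge3$ and every $b>0$, the inequality (\ref{main}) becomes false if $\kappa$ is replaced by a smaller constant.
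\end{theorem}

We now eliminate $\delta$. Since $g(\pi/2)=G_k(b^2)<\kappa$, the equation
\[
 g(L^*)=\kappa
\]
has a unique solution, and $0<L^*<\pi/2$. Define
\[
 \Ps(L)=\begin{cases}\Pa(L)&(L\le L^*),\\ \Pa(L^*)+\kappa\lambda(L-L^*)&(L>L^*).\end{cases}
\]

\begin{theorem}\label{thm:extremal}
Let $k\ge3$ and $b>0$.
\begin{itemize}
\item[(i)] For every $L>0$, we have $S(L)\le\Ps(L)<\Pt(L)$.
\item[(ii)] If $L\le L^*$, then $S(L)=\Pa(L)$, and the supremum is attained only by great circle arcs of length $L$.
\item[(iii)] If $L>L^*$ and $G_{k-2}(b^2)\ge1/2$, then some curve of length at most $L$ has a strictly larger probability than the great circle arc of length $L$.
\item[(iv)] As $b\to\infty$, we have $L^*=\pi/2-1/b+o(1/b)$.
\end{itemize}
\end{theorem}

The condition on $b$ in (iii) holds for every band with confidence level at least $1/2$, because $\G_{k-2}(b^2)<u\le P(\Gamma)$.

The next theorem covers all lengths at once, and its first part needs no balance.

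\begin{theorem}\label{thm:long}
Let $k\ge3$.
\begin{itemize}
\item[(i)] For any design of length $L$, any $b>0$ and any integer $m\ge1$,
\begin{equation}\label{product}
 \Pr(\max Y>b^2)\le1-\bigl(1-B(L/m)\bigr)_+^m,
\end{equation}
where $B=\Pt$ in general and $B=\Ps$ for balanced designs. In particular, if $u\le1/25$, then
\begin{equation}\label{poisson}
 \Pr(\max Y>b^2)\le1-\exp\bigl\{-(1+3\sqrt u)(u+\lambda L)\bigr\}.
\end{equation}
\item[(ii)] There are $c>0$ and $b_0$, depending only on $k$, such that for all $b\ge b_0$ and all $L\ge0$,
\[
 S(L)\ge1-\exp\bigl\{-(1-e^{-cb^2})(u+\lambda L)\bigr\}.
\]
\end{itemize}
\end{theorem}

Fix $\alpha\in(0,1)$ and let $L\to\infty$. If $b$ is the largest solution of $\Pt(L)=\alpha$, Theorem \ref{thm:long} shows that the worst-case error probability tends to $1-e^{-\alpha}$, which is less than $\alpha$. If $b$ is chosen in the same way from (\ref{poisson}), the band is still conservative, and its worst-case error probability tends to $\alpha$.

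Theorems \ref{thm:best}--\ref{thm:long} are proved in the Appendix.

\begin{remark}
If $\mathcal X$ is a union of intervals of lengths $L_j$ in the sense of (\ref{length}), the proof of (\ref{product}) gives the bound $1-\prod_j(1-B(L_j))_+$. If the $\Sigma_i$ contain an unknown factor $\sigma^2$ with an independent estimator $\widehat\sigma^2$, one replaces $b$ by $b\widehat\sigma/\sigma$ in (\ref{main}) or (\ref{product}) and takes expectations. This is allowed because both hold for all $b>0$.
\end{remark}

\begin{remark}
We have not found the exact value of $S(L)$ for $L>L^*$. Nor do we know whether the bound $\Ps(L)$ holds for unbalanced designs. For those designs, (\ref{product}) improves on Davies' bound only when $L$ is large.
\end{remark}

\subsubsection*{A numerical example}

For $k=4$ the function $g$ is elementary. For $r<\pi/2$, with $\mu=b\cot r$ and $y=\mu(\mu+\sqrt{\mu^2+b^2})$,
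\[
 1-g(r)=e^{-b^2/2}\Bigl\{\frac{1-(1+y)e^{-y}}{\mu^2}+e^{-y}\Bigr\}.
\]
At $b=3$ the expression in braces equals $1$ for $\mu\approx0.960$, so that $L^*\approx1.26$.

For curves of moderate length, the numerical gain is small at conventional levels. The growth curve data of \cite{LK} have $k=3$, $L=6.989$ and $b=3.258$, and there $\Pt-\Ps$ is between $3.9\times10^{-5}$ and $5.1\times10^{-5}$. The gain is larger for long curves. For $k=3$, $b=4$ and $L=200$, the tube formula gives $0.1074$, whereas (\ref{product}) with $m=4$ gives $0.1041$ for any design.

\appendix
\section{Appendix: Proofs}

Below, $C$ denotes a positive constant that may change from line to line.

\subsection{Proof of Proposition \ref{prop:rice}}

By additivity we may work on a short interval containing a point $t_0$. On it, Gram--Schmidt orthonormalization gives a Lipschitz family of orthogonal matrices $O(t)$ with $\Pi(t)=O(t)\Pi(t_0)O(t)^\top$. For a unit vector $h_0$ in the range of $\Pi(t_0)$ and a vector $\eta_0$ in its kernel, put
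\[
 h=O(t)h_0,\qquad\eta=O(t)\eta_0,\qquad\Phi(t,h_0,\eta_0)=bh+\eta.
\]
The map $\Phi$ is locally Lipschitz from an $n$-dimensional manifold to $\R^n$. The preimages of $\xi$ correspond bijectively to the solutions of $Y(t)=b^2$.

For fixed $t$, the map $\Phi$ parametrizes the cylinder $\{\|\Pi(t)\xi\|=b\}$, with unit normal $h$ and area element $b^{k-2}\dd h_0\,\dd\eta_0$. From $\Pi^2=\Pi$ we get $\Pi\Pi'\Pi=(I-\Pi)\Pi'(I-\Pi)=0$. Hence, at $\xi=\Phi$,
\[
 Y'(t)=\Phi^\top\Pi'\Phi=2b\,\eta^\top\Pi'h.
\]
Differentiating $\Phi^\top\Pi\Phi=b^2$ in $t$ gives $h^\top\partial_t\Phi=-\eta^\top\Pi'h$. The absolute Jacobian of $\Phi$ is therefore $b^{k-2}|\eta^\top\Pi'h|$.

Apply the area formula \cite[3.2.5]{Federer} with the standard normal density as weight. The density of $\chi_{k-1}$ at $b$ is $\sqrt{2\pi}\,\lambda$, so we obtain (\ref{rice}). In the same way, the total number of solutions has finite expectation. The area formula also shows that the image under $\Phi$ of the set where the Jacobian vanishes, where $O'(t)$ does not exist, or where $t$ is an endpoint, is a null set. This proves the remaining assertions. \qed

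\subsection{Proof of Theorem \ref{thm:best}}

\subsubsection*{The case $G_{k-2}(b^2)<1/2$}

Traverse a great circle arc of length $\ell$ once in each direction. Then $L=2\ell$ and $\delta=0$. As $\ell\to0$,
\[
 P(\Gamma)=\Pa(\ell)=u+\tfrac12\lambda L\,(1+o(1)).
\]
Thus $\kappa=1/2$ cannot be decreased.

\subsubsection*{The case $G_{k-2}(b^2)\ge1/2$}

Fix $0<L<L_1<\pi$. For small $\ep>0$ put $a=\sqrt{1-\ep^2}$, and let $\Gamma_\ep$ be the small circle arc
\[
 \psi(t)=\bigl(a\cos(t/a),\,a\sin(t/a),\,\ep\bigr)^\top,\qquad0\le t\le L,
\]
where $L/a\le L_1$. We show that, as $\ep\to0$,
\begin{equation}\label{tight}
 P(\Gamma_\ep)=\Pa(\delta)+(\kappa+o(1))\lambda(L-\delta),\qquad L-\delta>0.
\end{equation}
This implies the theorem.

From $\sin(r/2)=a\sin(t/(2a))$ we get $r'=\{1+\ep^2\tan^2(t/(2a))\}^{-1/2}$. Hence
\[
 L-\delta=\int_0^L(1-r')\,\dd t=\ep^2\{\tan(L/2)-L/2\}+o(\ep^2).
\]
It suffices to prove that both remainders in (\ref{identity}) are $o(\ep^2)$.

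For the first remainder, put $\rho=r'(t)$ and $s=\sqrt{1-\rho^2}\le C\ep$. Let $\Psi(y)=\E[(Z-y)_+]$ with $Z\sim\N(0,1)$. Since $\E[|V|\mid W=w]-\rho|w|=2s\Psi(\rho|w|/s)$,
\[
 J(r,\rho)=\frac{s^2}{\rho}\int_{-\infty}^\infty\Psi(|y|)\,d_r(sy/\rho)\,e^{-s^2y^2/(2\rho^2)}\,\dd y.
\]
In the present case $\kappa=G_{k-2}(b^2)$, so $d_r(0)=0$. For fixed $t>0$ and $y$, we have $r(t)\to t$ and $d_r(sy/\rho)\to0$. As $0\le d_r\le1$ and $\Psi(|y|)$ is integrable, dominated convergence gives $\int_0^LJ\,\dd t=o(\ep^2)$.

For the second remainder, put $\theta=t/a$, and let $M=(\xi_i^\top\xi_j)_{i,j\le2}$. Then
\[
 Y-b^2=Q(\theta)+\ep R(\theta),\qquad
 Q(\theta)=(\cos\theta,\sin\theta)(M-b^2I)(\cos\theta,\sin\theta)^\top,
\]
where $R$ and its first two derivatives are bounded by $C\|\Xi\|^2$. Since $Y$ is a trigonometric polynomial of degree two in $\theta$, we have $U\le4$ almost surely. On $K\cap\{U\ge2\}$, the function $Y-b^2$ has three zeros $\theta_1,\theta_2,\theta_3\in[0,L_1]$.

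A nonzero linear combination of $1,\cos2\theta,\sin2\theta$ has at most two zeros in $[0,L_1]$, counted with multiplicity. So the linear map from $M-b^2I$ to the divided differences
\[
 \bigl(Q[\theta_1],\,Q[\theta_1,\theta_2],\,Q[\theta_1,\theta_2,\theta_3]\bigr)
\]
is invertible for all nodes in $[0,L_1]$, including coincident ones. By continuity and compactness, its inverse is bounded uniformly in the nodes. At three zeros of $Y-b^2$, these divided differences are those of $-\ep R$. It follows that $\|M-b^2I\|\le C\ep\|\Xi\|^2$.

Because $k-1\ge2$, the Wishart matrix $M$ has a density on the three-dimensional space of symmetric matrices, and this density is bounded near $b^2I$. Therefore
\[
 \E[(U-1)_+\1_K]\le3\Pr(\|\Xi\|^2>\ep^{-1/6})+3\Pr(\|M-b^2I\|\le C\ep^{5/6})=O(\ep^{5/2}).
\]
This proves (\ref{tight}). \qed

\subsection{Proof of Theorem \ref{thm:extremal}}

The right side of (\ref{main}) has derivative $\lambda\{g(\delta)-\kappa\}$ in $\delta$. Its maximum over $0\le\delta\le\min\{L,\pi\}$ is attained at $\delta=\min\{L,L^*\}$ and equals $\Ps(L)$. The function $\Ps$ starts at $u$ and has slope strictly between $0$ and $\lambda$ for $L>0$. This proves (i). Part (ii) follows from the equality case of Theorem \ref{thm:main}.

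For (iii), suppose first that $L^*<L<\pi$. By (\ref{tight}),
\[
 P(\Gamma_\ep)-\Pa(L)=\{\kappa-g(L)+o(1)\}\lambda(L-\delta),
\]
which is positive for small $\ep$.

Now suppose that $L\ge\pi$. Since $Y$ is unchanged by $\psi\mapsto-\psi$, the great circle arc of length $L$ has probability $\Pa(\pi)$. Let $e_1,e_2,e_3$ be the standard basis. Let $\Gamma$ consist of an arc of length $\pi-\ep$ in the plane of $e_1,e_2$ that ends at $e_1$, followed by the arc from $e_1$ to $\cos\ep\,e_1+\sin\ep\,e_3$. With $M$ as above, consider the event
\[
 b^2-\ep\le M_{11}\le b^2-\frac\ep2,\quad\frac{b^2}4\le M_{22}\le\frac{b^2}2,\quad|M_{12}|\le\ep,\quad\xi_1^\top\xi_3\ge1.
\]
For small $\ep$, it has probability at least $\ep^2/C$. On this event $b^2I-M$ is positive definite, so $Y<b^2$ on the first arc. At the end of the second arc,
\[
 Y\ge(b^2-\ep)\cos^2\ep+\sin2\ep>b^2.
\]
Hence $P(\Gamma)\ge\Pa(\pi-\ep)+\ep^2/C$. On the other hand, $q_{\pi-\ep}(w)=0$ for $w>(b/2)\tan\ep$. Thus $g(\pi-\ep)=O(\ep^2)$ and $\Pa(\pi)-\Pa(\pi-\ep)=O(\ep^3)$. So $P(\Gamma)>\Pa(\pi)$ for small $\ep$.

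For (iv), fix $\mu>0$ and choose $r$ so that $b\cot r=\mu$. For large $b$,
\[
 \frac{1-g(r)}{1-\kappa}=\int_0^\infty we^{-w^2/2}\,\frac{\G_{k-2}(b^2+y)}{\G_{k-2}(b^2)}\,\dd w,\qquad y=2\mu w-w^2.
\]
The ratio under the integral tends to $e^{-y/2}$. It is at most $Ce^{-y/2}(1+|y|)^k$, because $\G_j(x)$ is comparable to $(1+x)^{j/2-1}e^{-x/2}$ on $x\ge0$. By dominated convergence, the integral tends to $\int_0^\infty we^{-\mu w}\,\dd w=\mu^{-2}$. Since $g$ is monotone, $b\cot L^*\to1$. \qed

\subsection{Proof of Theorem \ref{thm:long}}

\subsubsection*{The upper bound}

Divide the parameter interval into $m$ pieces of length $L/m$. The set of $\xi$ for which $Y\le b^2$ throughout one piece is closed, convex and symmetric. By (\ref{davies}), or by Theorem \ref{thm:extremal}(i) in the balanced case, it has probability at least $(1-B(L/m))_+$. Proposition \ref{prop:gci} gives (\ref{product}).

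Take $m=\lfloor\lambda L/\sqrt u\rfloor+1$ and $y=u+\lambda L/m$. Then $y\le u+\sqrt u$ and $my\le(1+\sqrt u)(u+\lambda L)$. For $u\le1/25$,
\[
 -m\log(1-y)\le\frac{my}{1-y}\le\frac{1+\sqrt u}{1-\sqrt u-u}(u+\lambda L)\le(1+3\sqrt u)(u+\lambda L).
\]
This proves (\ref{poisson}).

\subsubsection*{The lower bound}

Let $\phi(x)=\exp\{-1/(4-x^2)\}$ for $|x|<2$, and $\phi(x)=0$ otherwise. Take $f(x)=(\phi(x-j))_{j\in\mathbb Z}$ and $\psi=f/\|f\|$. On a bounded interval only finitely many coordinates occur.

By the strict log-concavity of $\phi$, the ratio $\phi(x-i-1)/\phi(x-i)$ has positive derivative on $[i,i+1]$. The support of $f(x)$ determines $\lfloor x\rfloor$. Hence $\psi$ is a smooth embedding on each compact interval. It has no antipodal pairs, as its coordinates are nonnegative. Integer shifts of $x$ preserve the law of $Y$, and all the cells $[i,i+1]$ have the same length $\ell>0$. The restrictions of $Y$ to intervals at mutual distance at least $4$ are independent.

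For an interval $I$, write $L_I$, $P_I$ and $N_I$ for the length, the exceedance probability and the number of components of $\{x\in I\mid Y(x)>b^2\}$. Put $z_I=u+\lambda L_I=\E[N_I]$. Proposition \ref{prop:LK} and (\ref{davies}) give $c_1>0$ such that, for large $b$,
\begin{equation}\label{window}
 \E[(N_{[0,5]}-1)_+]\le ue^{-c_1b^2}.
\end{equation}

Let $I=[0,a]$, and let $n_i$ be the number of left endpoints of components that lie in $[i,i+1)$. The number of pairs of consecutive left endpoints is $(N_I-1)_+$. Suppose that such a pair lies in cells $i\le j$. For fixed $i$, the number of pairs with $j\le i+4$ is at most $(N_{[i,i+5]}-1)_+$. The number of all pairs with $j\ge i+5$ is at most $\sum_{j\ge i+5}n_in_j$, where the sum is over both indices and the two factors of each term are independent. By (\ref{davies}) and (\ref{window}),
\[
 z_I-P_I\le(1+L_I/\ell)\,ue^{-c_1b^2}+z_I^2.
\]
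Put $n=\lfloor\lambda^{-1/2}\rfloor$. For large $b$ we have $u\le\lambda$, and $z_I\le C\sqrt\lambda$ whenever $a\le n+4$. Hence there is $c_2>0$ such that, for large $b$,
\begin{equation}\label{block}
 P_{[0,a]}\ge(1-e^{-c_2b^2})\,z_{[0,a]}\qquad(0\le a\le n+4).
\end{equation}

Given $L$, choose $a$ with $L_{[0,a]}=L$, and write $a=m(n+4)+a'$ with $m$ an integer and $0\le a'<n+4$. The $m$ intervals $[i(n+4),\,i(n+4)+n]$, $0\le i<m$, and the interval $[m(n+4),a]$ carry independent processes. Using $-\log(1-y)\ge y$ and (\ref{block}) on each of them, we get
\begin{align*}
 -\log(1-P_{[0,a]})&\ge(1-e^{-c_2b^2})\bigl(m\lambda n\ell+u+\lambda L_{[0,a']}\bigr)\\
 &\ge(1-e^{-c_2b^2})\,\frac n{n+4}\,(u+\lambda L).
\end{align*}
Since $1/n=O(\sqrt\lambda)$ is exponentially small in $b^2$, part (ii) follows. \qed

\end{document}
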